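# The Kudla–Millson form as a mixed derivative: a short proof of the Funke–Kudla theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funke and Kudla expressed the integrals of the Kudla–Millson theta form over certain singular cubes and simplices in terms of generalized error functions. We show that on a cube the integrand is the mixed partial derivative of a single generalized error function. Their cubical formula then follows from the fundamental theorem of calculus. Their simplicial formula is the degenerate case in which $q$ of the $2q$ vectors defining the cube coincide.

## 1. Introduction

**Previous results.** Zwegers [Z] constructed modular completions of theta series supported on cones in signature $(p,1)$. Alexandrov, Banerjee, Manschot and Pioline [ABMP] introduced generalized error functions and treated signature $(p,2)$. Nazaroglu [N] and Westerholt-Raum [W] treated classes of cones in arbitrary signature $(p,q)$, using Vignéras' criterion.

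Kudla [K], for $q=2$, and Funke and Kudla [FK], for all $q$, identified such completions with integrals of the Kudla–Millson theta form. To my knowledge, [FK] contains the only previous proof of the general theorem. That proof is an induction on $q$, carried out once for cubes and again for simplices. It uses:

- a singular primitive of the Kudla–Millson form;
- Stokes' theorem, with a contribution from the singularity;
- a formula restricting the primitive to smaller symmetric spaces;
- a recursion for error functions from [N];
- a passage from generic to arbitrary vectors.

The later paper [FK2] treats other cells with the same primitive and recursion.

**What is new.** We replace all of these steps by two observations.

1. On a cube, the rescaled Kudla–Millson form equals $2^{-q}\,\partial_{s_1}\cdots\partial_{s_q}E(B(s);x)\,ds$, at every point and for every $x$ (Proposition 2). The proof consists of a Gaussian integral and the chain rule.
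2. The simplex attached to $C_0,\dots,C_q$ is the degenerate cube attached to the pairs $\{C_j,-C_0\}$, $1\le j\le q$ (Section 5).

The evaluation of the integrals uses only the definition of the Kudla–Millson form. It does not even use that the form is closed.

**Borrowed ideas.** The Fourier representation of error functions appears in [N, §3], following [ABMP]. There they are differentiated with respect to $x$, whereas we differentiate once with respect to each defining vector. Differentiating Gaussian orthant probabilities through their characteristic function goes back at least to Plackett [P]. For $q=2$, [FK, §10] compares a triangle with a different degenerate square, after both formulas have been proved. The short arguments for convergence and for the cubical intersection numbers are essentially those of [K] and [FK]. They are included so that the proof is complete.

## 2. Definitions and statement

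Let $V$ be a real quadratic space of signature $(p,q)$ with $pq>0$, and put $Q(x)=\frac12(x,x)$. Let $L\subset V$ be an even lattice and $\mu\in L^\vee/L$. For $\tau$ in the upper half-plane put $v=\operatorname{Im}\tau$ and $\mathbf q=e^{2\pi i\tau}$. We set $\operatorname{sgn}0=0$.

Let $D$ be the space of oriented negative $q$-planes in $V$, and let $D_x=\{z\in D: z\perp x\}$. Given $z\in D$, write $x=x_++x_-$ with $x_+\in z^\perp$ and $x_-\in z$. The majorant $(x,x)_z=(x_+,x_+)-(x_-,x_-)$ is positive definite. We write $\partial_a$ for the derivative on $V$ in the direction $a$.

### The theta form

Let $\zeta_1,\dots,\zeta_q$ be a local oriented frame of $z$ with $(\zeta_i,\zeta_j)=-\delta_{ij}$. Let $e_1,\dots,e_p$ be an orthonormal basis of $z^\perp$, and put $\omega_{\alpha j}=(e_\alpha,d\zeta_j)$. The Kudla–Millson form [KM], normalized as in [FK], is

$$
\varphi_{KM}(x)=2^{-q/2}\bigwedge_{j=1}^q\Big[\sum_{\alpha=1}^p\omega_{\alpha j}\Big((x,e_\alpha)-\frac1{2\pi}\partial_{e_\alpha}\Big)\Big]\,e^{-\pi(x,x)_z}.
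$$

We use the rescaled form $\eta(x)=e^{\pi(x,x)/2}\varphi_{KM}(x/\sqrt2)$, which is $\varphi^0_{KM}(x/\sqrt2)$ in [FK]. As operators,

$$
(x,e_\alpha)-\tfrac1{2\pi}\partial_{e_\alpha}=-\tfrac1{2\pi}\,e^{\pi(x,x)}\,\partial_{e_\alpha}\,e^{-\pi(x,x)}.
$$

The definition therefore reads

$$
\eta(x)=(-2\pi)^{-q}e^{\pi(x,x)}\,(\partial_{d\zeta_1}\wedge\dots\wedge\partial_{d\zeta_q})\,g_z(x),
\qquad g_z(x)=e^{-\pi(x_+,x_+)}. \tag{1}
$$

Here $\partial_{d\zeta_j}$ is a 1-form with values in directional derivatives on $V$. Since $g_z$ is invariant under translation by $z$, only $d\zeta_j$ modulo $z$ matters.

To compare with [FK, §5], carry out the derivatives in (1). Apart from the common factor $e^{\pi(x_-,x_-)}$, each index $j$ either contributes $(x_+,d\zeta_j)$ or is paired with another index $k$ to contribute $-\frac1{2\pi}\sum_\alpha\omega_{\alpha j}\wedge\omega_{\alpha k}$. This is the expanded formula given there.

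The theta form is

$$
\theta_\mu(\tau)=\sum_{x\in\mu+L}\eta(\sqrt{2v}\,x)\,\mathbf q^{Q(x)}.
$$

Its terms are bounded by a polynomial times $e^{-\pi v(x,x)_z}$, so it converges absolutely and locally uniformly on $D$. By Poisson summation ([KM]; see also [B, Theorem 4.1]) it is modular of weight $(p+q)/2$:

$$
\theta_\mu(\tau+1)=e^{2\pi iQ(\mu)}\theta_\mu(\tau),\qquad
\theta_\mu(-1/\tau)=\frac{e^{\pi i(q-p)/4}\,\tau^{(p+q)/2}}{|L^\vee/L|^{1/2}}\sum_{\nu\in L^\vee/L}e^{-2\pi i(\mu,\nu)}\theta_\nu(\tau). \tag{2}
$$

As in [FK], we take this classical fact as given. It is used only in part (v) of the theorem.

### Error functions

Call a tuple $c=(c_1,\dots,c_r)$ of nonzero vectors *admissible* if its span $W$ is negative definite. Define

$$
E(c;x)=\int_W e^{\pi(y,y)}\prod_{j=1}^r\operatorname{sgn}(c_j,x+y)\,dy,
\qquad\text{where }\int_We^{\pi(y,y)}dy=1 .
$$

The empty tuple gives $E=1$. For linearly independent $c_j$ this is the function $E_r(c;x)$ of [ABMP] and [FK], as one sees by translating $y$ by the projection of $x$ to $W$. We also allow dependent $c_j$.

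### Cubes

Let $\mathcal C$ consist of $q$ pairs $\{C_j,C_j'\}$ of negative vectors. Put

$$
B(s)=(B_1,\dots,B_q),\qquad B_j=(1-s_j)C_j+s_jC_j' .
$$

The collection is in *good position* if $B(s)$ spans a negative $q$-plane for all $s\in P=[0,1]^q$. Let $\phi(s)\in D$ be this plane, oriented by $B(s)$. For $I\subset\{1,\dots,q\}$ with indicator vector $1_I$, put $C^I=B(1_I)$. Define

$$
\Phi(x)=2^{-q}\prod_{j=1}^q\big(\operatorname{sgn}(x,C_j')-\operatorname{sgn}(x,C_j)\big).
$$

### Simplices

Let $\mathcal C=(C_0,\dots,C_q)$ be linearly independent vectors, any $q$ of which span a negative $q$-plane. Their span $U$ has signature $(1,q)$. Let $C_0^\vee,\dots,C_q^\vee$ be the dual basis of $U$. Let

$$
P=\Delta^q=\Big\{t=(t_0,\dots,t_q): t_j\ge0,\ \sum t_j=1\Big\},
$$

oriented by the coordinates $t_1,\dots,t_q$.

The collection is in *good position* if $C^\vee(t)=\sum t_jC_j^\vee$ is a positive vector for all $t\in P$. Put $\phi(t)=U\cap C^\vee(t)^\perp$. A basis $b$ of $\phi(t)$ is oriented if $C^\vee(t)\wedge b_1\wedge\dots\wedge b_q$ is a positive multiple of $C_0\wedge\dots\wedge C_q$. At the vertex $t_0=1$, the basis $(C_1,\dots,C_q)$ is oriented, because the coefficient of $C_0$ in $C_0^\vee$ is $(C_0^\vee,C_0^\vee)>0$.

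Let $\mathcal C^{(I)}$ be $\mathcal C$ with the $C_i$, $i\in I$, omitted. With $\sigma_j=\operatorname{sgn}(x,C_j)$, define

$$
\Phi(x)=2^{-q-1}\Big(\prod_{j=0}^q(1-\sigma_j)+(-1)^q\prod_{j=0}^q(1+\sigma_j)\Big).
$$

### Intersection numbers

In both cases let $S$ be the singular chain $\phi:P\to D$. For $x\neq0$, the functions $(x,\zeta_1),\dots,(x,\zeta_q)$ are local equations for $D_x$ and define its co-orientation.

Suppose that $\phi(s)\in D_x$. Choose a smooth oriented frame $b$ of $\phi$ near $s$, and let $J=\det\big(\partial_i(x,b_j)\big)$ be the Jacobian at $s$ in oriented coordinates on $P$. The functions $(x,b_j)$ vanish at $s$, so a change of frame multiplies $J$ by a positive number.

If $J\ne0$, then $\phi$ is immersive and transverse to $D_x$ at $s$. As in [FK, Appendix I], the intersection number at $s$ is then $2^{-r}\operatorname{sgn}J$, where $r$ is the number of facets of $P$ containing $s$.

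### The theorem

**Theorem** (Funke–Kudla). *Let $\mathcal C$ be in good position, and put $I_\mu(\tau)=\int_S\theta_\mu(\tau)$.*

*(i) The series $\vartheta_\mu(\tau)=\sum_{x\in\mu+L}\Phi(x)\,\mathbf q^{Q(x)}$ converges absolutely.*

*(ii) Suppose that $\Phi(x)\ne0$ and, in the simplicial case, that $x\notin U^\perp$. Then there is exactly one $s(x)\in P$ with $\phi(s(x))\in D_x$. The map $\phi$ is immersive at $s(x)$, and the intersection number there is $\Phi(x)$.*

*(iii) In the cubical case,*

$$
I_\mu(\tau)=\sum_{x\in\mu+L}(-2)^{-q}\sum_{I\subset\{1,\dots,q\}}(-1)^{|I|}E(C^I;\sqrt{2v}\,x)\,\mathbf q^{Q(x)}.
$$

*(iv) In the simplicial case,*

$$
I_\mu(\tau)=\sum_{x\in\mu+L}(-2)^{-q}\sum_{\substack{I\subset\{0,\dots,q\}\\ |I|\text{ odd}}}E(\mathcal C^{(I)};\sqrt{2v}\,x)\,\mathbf q^{Q(x)}.
$$

*(v) In both cases $I_\mu$ is the modular completion of $\vartheta_\mu$ in the sense of [ABMP]. That is, it is modular of weight $(p+q)/2$, and it arises from $\vartheta_\mu$ by multiplying out $\Phi$ and replacing each product $\prod_j\operatorname{sgn}(x,c_j)$ by $E(c;\sqrt{2v}\,x)$.*

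The condition $x\notin U^\perp$ in (ii) is left implicit in the Main Theorem of [FK], but it is necessary. For even $q$ and $x\in U^\perp$, one has $\Phi(x)=2^{-q}$ while all of $S$ lies in $D_x$, as noted in [FK, §9.1]. All other parts include these vectors. Our sign for the cubical $\Phi$ is that of the introduction of [FK]; the one used in its appendix differs by $(-1)^q$.

## 3. Error functions as Gaussian expectations

Fix $x\in V$ and put

$$
K(w)=e^{\pi(w,w)+2\pi i(x,w)}\qquad(w\in V).
$$

Let $c$ be admissible with span $W$. Let $Y$ be a random vector in $W$ with density $e^{\pi(y,y)}$, and put $X_j=(c_j,x+Y)$. For $\xi\in\mathbb R^r$ write $c\xi=\sum\xi_jc_j$. The definition of $E$ and the Fourier transform of the Gaussian on $W$ give

$$
E(c;x)=\mathbb E\Big[\prod_j\operatorname{sgn}X_j\Big],\qquad \mathbb E\big[e^{2\pi i\,\xi\cdot X}\big]=K(c\xi). \tag{3}
$$

**Lemma 1.** *The function $c\mapsto E(c;x)$ is continuous on admissible $r$-tuples. It is symmetric, odd in each entry, and unchanged when two equal entries are deleted.*

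*Proof.* Put $m_j=(x,c_j)$ and $G_{ij}=-(c_i,c_j)$. By (3), $X$ has the same law as $m+G^{1/2}Z$, where $Z$ has density $e^{-\pi|u|^2}$ on $\mathbb R^r$. Each coordinate is almost surely nonzero, because $G_{jj}>0$. The square root is continuous on positive semidefinite matrices, so dominated convergence gives continuity.

Symmetry and oddness are clear. If $c_i=c_j$, then $\operatorname{sgn}X_i\operatorname{sgn}X_j=1$ almost surely. By (3), the remaining coordinates have the law attached to the shorter tuple. ∎

## 4. The local identity and the cube

**Proposition 2.** *Let $B_j=C_j+s_ja_j$, with arbitrary $C_j,a_j\in V$. On the open set of $s\in\mathbb R^q$ where $B(s)$ spans a negative $q$-plane, let $\beta(s)\in D$ be that plane, oriented by $B(s)$. Then for every $x\in V$,*

$$
\beta^*\eta(x)=2^{-q}\,\frac{\partial^qE(B(s);x)}{\partial s_1\cdots\partial s_q}\;ds_1\wedge\dots\wedge ds_q .
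$$

*Proof.* Put $z=\beta(s)$ and $\mathcal D=\partial_{a_1}\cdots\partial_{a_q}$. Choose a smooth oriented orthonormal frame $\zeta=BM$, so that $\det M>0$.

*The left side.* Modulo $z$ we have $d\zeta_j\equiv\sum_iM_{ij}\,a_i\,ds_i$. The operators $\partial_{a_i}$ commute, so (1) gives

$$
\beta^*\eta(x)=(-2\pi)^{-q}\det M\;e^{\pi(x,x)}\,\mathcal Dg_z(x)\;ds_1\wedge\dots\wedge ds_q. \tag{4}
$$

*The right side.* For a Schwartz function $f$ on $\mathbb R^q$ put

$$
\hat f(u)=\int f(\xi)e^{-2\pi i\,u\cdot\xi}d\xi,\qquad
\Lambda(f)=\int\operatorname{sgn}(u_1)\cdots\operatorname{sgn}(u_q)\,\hat f(u)\,du .
$$

The functional $\Lambda$ is continuous on Schwartz space. We have $\widehat{\xi_jf}=(-2\pi i)^{-1}\partial_{u_j}\hat f$. Also $\int_{\mathbb R}\operatorname{sgn}(u)h'(u)\,du=-2h(0)$ for a Schwartz function $h$. Using these two facts in each variable gives

$$
\Lambda(\xi_1\cdots\xi_q\,f)=(\pi i)^{-q}\hat f(0)=(\pi i)^{-q}\int f(\xi)\,d\xi. \tag{5}
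$$

Let $k_s(\xi)=K(B(s)\xi)$. This is a nondegenerate Gaussian in $\xi$ whose coefficients depend smoothly on $s$, so $s\mapsto k_s$ is smooth into Schwartz space. By (3) and Fourier inversion, $\hat k_s$ is the density of $X$. Hence $E(B(s);x)=\Lambda(k_s)$.

Since $B(s)\xi=\sum_j\xi_j(C_j+s_ja_j)$, the chain rule gives

$$
\partial_{s_1}\cdots\partial_{s_q}k_s(\xi)=\xi_1\cdots\xi_q\,(\mathcal DK)(B(s)\xi).
$$

Apply (5) and substitute $y=B(s)\xi$, for which $d\xi=\det M\,dy$. We obtain

$$
\partial_{s_1}\cdots\partial_{s_q}E(B(s);x)=(\pi i)^{-q}\det M\int_z\mathcal DK(y)\,dy. \tag{6}
$$

*Comparison.* Let $w\in V$. For $y\in z$ we have $K(y+w_+)=K(y)K(w_+)$. Translating $y$ by $w_-$ therefore gives

$$
\int_zK(y+w)\,dy=K(w_+)\int_zK(y)\,dy=K(w_+)\,e^{\pi(x_-,x_-)}=e^{\pi(x,x)}g_z(x-iw),
$$

where $g_z$ is extended holomorphically to $V\otimes\mathbb C$. Apply $\mathcal D$ in the variable $w$ and set $w=0$; Gaussian decay justifies differentiating under the integral. The result is

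$$
\int_z\mathcal DK(y)\,dy=(-i)^qe^{\pi(x,x)}\,\mathcal Dg_z(x).
$$

So (6) equals $(-\pi)^{-q}\det M\,e^{\pi(x,x)}\mathcal Dg_z(x)$, which is $2^q$ times the coefficient in (4). ∎

If $\beta$ is defined on $[0,\rho]^q$, the fundamental theorem of calculus in each variable now gives

$$
\int_{[0,\rho]^q}\beta^*\eta(x)=(-2)^{-q}\sum_{I\subset\{1,\dots,q\}}(-1)^{|I|}E\big(B(\rho1_I);x\big). \tag{7}
$$

**Proof of (iii).** Take $a_j=C_j'-C_j$ and $\rho=1$ in (7), and integrate $\theta_\mu$ termwise over the compact cube. ∎

## 5. The simplex as a degenerate cube

**Proof of (iv).** For $s\in[0,1]^q$ put

$$
B_j=(1-s_j)C_j-s_jC_0\qquad(1\le j\le q).
$$

The equations $t_j/t_0=s_j/(1-s_j)$ define a diffeomorphism $s\mapsto t(s)$ from $[0,1)^q$ onto $\{t\in\Delta^q:t_0>0\}$. It preserves orientation, since $\partial t_j/\partial s_i=\delta_{ij}$ at $s=0$.

For $s\in[0,1)^q$ the $B_j$ are linearly independent, and

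$$
\big(C^\vee(t(s)),B_j\big)=(1-s_j)t_j-s_jt_0=0 .
$$

So $B(s)$ is a basis of $\phi(t(s))$. It is oriented at $s=0$, and hence everywhere by continuity. Thus $\beta=\phi\circ t$ on $[0,1)^q$, and (7) holds for every $\rho<1$.

Let $\rho\to1$. The images of the cubes $[0,\rho]^q$ exhaust $\Delta^q$ up to one facet. The left side of (7) therefore tends to $\int_S\eta(x)$.

On the right side, $B(\rho1_I)$ tends to the tuple with entries $C_j$ for $j\notin I$ and $-C_0$ for $j\in I$. This tuple involves at most $q$ of the vectors $C_0,\dots,C_q$, so it is admissible. By Lemma 1 we may pass to the limit, remove the $|I|$ minus signs, and delete the copies of $C_0$ in pairs:

$$
(-1)^{|I|}E\big(B(\rho1_I);x\big)\longrightarrow E(\mathcal C^{(I')};x),
\qquad
I'=\begin{cases}I&\text{if $|I|$ is odd},\\ I\cup\{0\}&\text{if $|I|$ is even}.\end{cases}
$$

The map $I\mapsto I'$ is a bijection onto the subsets of $\{0,\dots,q\}$ of odd size. Hence

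$$
\int_S\eta(x)=(-2)^{-q}\sum_{|I'|\text{ odd}}E(\mathcal C^{(I')};x).
$$

Termwise integration of $\theta_\mu$ gives (iv). ∎

## 6. Intersection numbers, convergence and completion

**Proof of (ii) for cubes.** We have $\phi(s)\in D_x$ exactly when all the affine functions

$$
\ell_j(s_j)=(x,B_j)=(1-s_j)(x,C_j)+s_j(x,C_j')
$$

vanish. If $\Phi(x)\neq0$, then $\operatorname{sgn}\ell_j(0)\ne\operatorname{sgn}\ell_j(1)$ for each $j$. So $\ell_j$ has nonzero slope $\ell_j'$ and exactly one zero in $[0,1]$. This gives the unique point $s(x)$, and there $J=\prod_j\ell_j'\neq0$.

The factor $\frac12(\operatorname{sgn}\ell_j(1)-\operatorname{sgn}\ell_j(0))$ of $\Phi(x)$ equals $\operatorname{sgn}\ell_j'$ if the zero is interior, and $\frac12\operatorname{sgn}\ell_j'$ if it is an endpoint. Thus $\Phi(x)=2^{-r}\operatorname{sgn}J$. ∎

**Proof of (ii) for simplices.** Since $x\notin U^\perp$, some $\sigma_j$ is nonzero. Since $\Phi(x)\ne0$, all nonzero $\sigma_j$ have the same value $\epsilon$. If $r$ of the $\sigma_j$ vanish, then $\Phi(x)=2^{-r}(-\epsilon)^q$.

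We have $\phi(t)\in D_x$ exactly when the projection of $x$ to $U$ is a multiple $\lambda C^\vee(t)$. This means that $(x,C_j)=\lambda t_j$ for all $j$. The unique solution is

$$
\lambda=\sum_j(x,C_j),\qquad t_j=(x,C_j)/\lambda .
$$

This point lies on exactly $r$ facets of $\Delta^q$, and $\operatorname{sgn}\lambda=\epsilon$.

Let $b(t)$ be a local oriented frame of $\phi(t)$. Differentiating $(C^\vee(t),b_j(t))=0$ shows that at the intersection point

$$
\partial_{t_i}(x,b_j)=\lambda\,(C^\vee(t),\partial_{t_i}b_j)=-\lambda A_{ij},
\qquad A_{ij}=(C_i^\vee-C_0^\vee,\,b_j).
$$

The matrix $A$ is invertible at every $t\in\Delta^q$, because $C^\vee(t)$ and the vectors $C_i^\vee-C_0^\vee$ span $U$. The sign of $\det A$ does not depend on the oriented frame, so it is constant on $\Delta^q$. At the vertex $t_0=1$, with $b_j=C_j$, the matrix $A$ is the identity. Hence $\operatorname{sgn}J=(-\epsilon)^q$, as required. ∎

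**Proof of (i).** Fix a Euclidean norm on $V$. By compactness there is $\kappa>0$ such that $(x,x)_z\ge\kappa|x|^2$ for all $x\in V$ and $z\in\phi(P)$.

If $\Phi(x)\ne0$, then $x\perp z$ for some $z\in\phi(P)$. This follows from (ii), and it is trivial in the excluded case $x\in U^\perp$. Then $(x,x)=(x,x)_z\ge\kappa|x|^2$. Since $|\Phi|\le1$, the series is dominated by $\sum_{x\in\mu+L}e^{-\pi v\kappa|x|^2}$. ∎

**Proof of (v).** Integrating (2) over $S$ shows that $I_\mu$ satisfies the same transformation laws. Write $\operatorname{sgn}(c;x)=\prod_j\operatorname{sgn}(x,c_j)$. Multiplying out $\Phi(x)$ gives

$$
(-2)^{-q}\sum_I(-1)^{|I|}\operatorname{sgn}(C^I;x)
\qquad\text{and}\qquad
(-2)^{-q}\sum_{|I|\text{ odd}}\operatorname{sgn}(\mathcal C^{(I)};x)
$$

for cubes and simplices respectively. Replacing $\operatorname{sgn}(c;x)$ by $E(c;\sqrt{2v}\,x)$ gives exactly the series in (iii) and (iv). These converge absolutely, because $\theta_\mu$ converges absolutely and uniformly on $\phi(P)$. ∎

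The completion also has the expected asymptotics. If $(x,c_j)\neq0$ for all $j$, then dominated convergence in the definition of $E$ gives $E(c;\sqrt{2v}\,x)\to\operatorname{sgn}(c;x)$ as $v\to\infty$. So for every $x$ that is orthogonal to no vector of $\mathcal C$, the coefficient indexed by $x$ in (iii) or (iv) tends to $\Phi(x)$.

## References

[ABMP] S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline, *Indefinite theta series and generalized error functions*, Selecta Math. 24 (2018), 3927–3972.

[B] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998), 491–562.

[FK] J. Funke, S. Kudla, *Theta integrals and generalized error functions, II*, arXiv:1708.02969. Published as *On some incomplete theta integrals*, Compositio Math. 155 (2019), 1711–1746. References here are to the arXiv version of August 2017.

[FK2] J. Funke, S. Kudla, *Indefinite theta series: the case of an $N$-gon*, arXiv:2109.10979.

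[K] S. Kudla, *Theta integrals and generalized error functions*, Manuscripta Math. 155 (2018), 303–333.

[KM] S. Kudla, J. Millson, *The theta correspondence and harmonic forms I*, Math. Ann. 274 (1986), 353–378.

[N] C. Nazaroglu, *$r$-tuple error functions and indefinite theta series of higher depth*, Commun. Number Theory Phys. 12 (2018), 581–608.

[P] R. L. Plackett, *A reduction formula for normal multivariate integrals*, Biometrika 41 (1954), 351–360.

[W] M. Westerholt-Raum, *Indefinite theta series on cones*, arXiv:1608.08874.

[Z] S. Zwegers, *Mock theta functions*, thesis, Utrecht University, 2002.
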